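\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thkmy}{Theorem KMY}
\newtheorem*{thhvw}{Theorem HVW}
\newtheorem*{thmtp}{Mass Transference Principle}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\ve}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A quantitative mass transference principle]{A quantitative Mass Transference Principle and the number of solutions in the Duffin--Schaeffer theorem for Hausdorff measures}
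\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beresnevich and Velani asked for a version of their Mass Transference Principle that turns quantitative Lebesgue statements into quantitative Hausdorff statements. We prove one. It applies to $\liminf$ sets, it contains the original principle, and both its summability condition and its inflation factor are best possible. A Lebesgue counting function $\Phi$ is transferred to the function $\Phi^*$ which counts iterations of $\Phi$. As a consequence we determine the largest rate at which solutions occur on a set of positive measure in the Duffin--Schaeffer theorem for Hausdorff measures, in all dimensions and without monotonicity, under a growth condition whose exponent is sharp. In Jarn\'{\i}k's theorem at the critical exponent, the answer is $\log^*Q+O(1)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\psi:\N\to[0,\infty)$ be an arbitrary function and put $r_q:=\psi(q)/q$. We call $q\in\N$ a \emph{solution} for the point $x\in\I^k:=[0,1]^k$ if there are integers $p_1,\dots,p_k$ with
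\begin{equation}\label{sol}
\Big|x_i-\frac{p_i}{q}\Big|<r_q,\qquad (p_i,q)=1,\qquad 1\le i\le k .
\end{equation}
The points with infinitely many solutions form the set $\cS_k(\psi)$. Lebesgue measure is denoted by $m$ and Euler's function by $\phi$.

\subsection{Counting solutions: Lebesgue measure}
The set $\cS_k(\psi)$ has full measure if $\sum(\phi(q)r_q)^k$ diverges. This is due to Pollington and Vaughan \cite{PV} for $k\ge2$ and to Koukoulopoulos and Maynard \cite{KM} for $k=1$. A \emph{quantitative} statement says how many solutions there are. Classical statements of this kind are due to Schmidt \cite{Sch} and Gallagher \cite{Ga}. For $k=1$ and $\psi\le1/2$, Aistleitner, Borda and Hauke \cite{ABH} showed that in the divergence case almost every $x$ has asymptotically $2\sum_{q\le Q}\phi(q)r_q$ solutions $q\le Q$. The error term was improved in \cite{HVW} and made almost sharp in \cite{KMY}.

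\subsection{Counting solutions: Hausdorff measures}
Throughout, $f$ is a dimension function (see \S\ref{HM}) such that
\begin{equation}\label{w}
w(r):=r^{-k}f(r)\ \text{ is non-increasing, and }\ w(r)\to\infty\ \text{ as } r\to0 .
\end{equation}
Every ball then has infinite Hausdorff measure $\cH^f$. A set is said to have \emph{full $\cH^f$ measure} in $\Omega$ if it meets every ball contained in $\Omega$ in a set of infinite $\cH^f$ measure. For $B=B(x,r)$ put $B^f:=B(x,f(r)^{1/k})$. The following is the main theorem of Beresnevich and Velani \cite{BV}, in the case \eqref{w} that carries its substance.

\begin{thmtp}
Let $B_i$ be balls in $\R^k$ with radii tending to $0$. If $\limsup B_i^f$ has full Lebesgue measure, then $\limsup B_i$ has full $\cH^f$ measure.
\end{thmtp}

Together with \cite{PV,KM}, it shows that $\cS_k(\psi)$ has full $\cH^f$ measure when $\sum\phi(q)^kf(r_q)$ diverges. The principle has been extended to linear forms and more general resonant sets \cite{AB,ABa}, to arbitrary open sets \cite{KR}, to rectangles \cite{WW}, and to statements about Hausdorff content \cite{HS,EB,He}; see the survey \cite{AD}. These results all concern $\limsup$ sets, and so do not say how many of the balls contain a point. For particular $\liminf$ sets the Hausdorff dimension is known, see for instance \cite{HW}.

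The paper \cite{BV} closes by asking for a principle that deduces a quantitative Hausdorff statement from a quantitative Lebesgue one. We are not aware of an earlier answer, or of an earlier result that identifies the Hausdorff counting function.

\subsection{Statement of results}
Order the denominators with $\psi(q)>0$ by their \emph{height} $w_q:=w(r_q)$, and put
\[
N(x,t):=\#\{q:\ w_q\le t,\ q\text{ is a solution for }x\},\qquad
\Phi(t):=\sum_{w_q\le t}\phi(q)^kf(r_q).
\]
Let $\Phi^*(t)$ be the number of times that $\Phi$ must be applied to $t$ to bring it below a fixed large constant. For $\Phi=\log$ this is the iterated logarithm $\log^*t$. We call a non-decreasing unbounded function $\Phi$ \emph{regular} if, for some $D\ge2$,
\[
\Phi(t^D)\le\Phi(t)^{D/2}\qquad\text{for all large }t .
\]
Examples are $\log\log t$, any positive power of $\log t$, and $\exp((\log t)^\alpha)$ with $0<\alpha<1$. In what follows, estimates are meant as $t\to\infty$, and terms $O(1)$ may depend on $x$.

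\begin{theorem}\label{DS}
Let $k\ge1$ and let $\psi$ be arbitrary. Suppose that $\Phi$ is unbounded and that $\Phi(t)\le t^\gamma$ for all large $t$, where $0<\gamma<1/2$.
\begin{enumerate}
\item[(i)] We have $N(x,t)\ll\Phi^*(t)$ for $\cH^f$-almost every $x$, and $N(x,t)\asymp\Phi^*(t)$ on a set of full $\cH^f$ measure in $\I^k$.
\item[(ii)] If $\Phi$ is regular, then $N(x,t)\le\Phi^*(t)+O(1)$ for $\cH^f$-almost every $x$, and
\[
N(x,t)=\Phi^*(t)+O(1)
\]
on a set of full $\cH^f$ measure in $\I^k$.
\end{enumerate}
If $k=1$ and $\psi$ is non-increasing, then {\rm(i)} holds for every $\gamma<1$.
\end{theorem}

An almost everywhere statement can only be an upper bound, since Lebesgue almost every point has finitely many solutions. The exponent $1/2$ is sharp.

\begin{theorem}\label{half}
For every $k$ and $f$ there is a function $\psi$ such that $\Phi$ is unbounded, $\Phi(t)\le t^{1/2}\log t$ for all large $t$, and $\limsup_{t\to\infty}N(x,t)/\Phi^*(t)=\infty$ on a set of full $\cH^f$ measure in $\I^k$.
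\end{theorem}

For the measures $\cH^s$ one may count by denominators instead of heights.

\begin{corollary}\label{cors}
Let $0<s<k$ and suppose that $\sum_{q\le Q}\phi(q)^kr_q^s\asymp F(Q)$ with $F$ regular. The number of solutions $q\le Q$ is at most $F^*(Q)+O(1)$ for $\cH^s$-almost every $x$, and it equals $F^*(Q)+O(1)$ on a set of full $\cH^s$ measure in $\I^k$.
\end{corollary}

Taking $F=\log$ gives a quantitative form of Jarn\'{\i}k's theorem.

\begin{corollary}
Let $\psi(q)=q^{-\tau}$ with $\tau>1/k$, and let $s=(k+1)/(1+\tau)$. The number of solutions $q\le Q$ is at most $\log^*Q+O(1)$ for $\cH^s$-almost every $x$, and it equals $\log^*Q+O(1)$ on a set of full $\cH^s$ measure in $\I^k$.
\end{corollary}

The lower bounds come from the Quantitative Mass Transference Principle, Theorem~\ref{QMTP} below, which is the main result of the paper. It is a statement about arbitrary balls. Theorem~\ref{count} is its counting form. Section~\ref{final} shows that both are optimal, and that an almost everywhere asymptotic formula with no bound on the exceptional set transfers to no rate at all.

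\section{Preliminaries}

Balls are open and are taken with respect to a fixed norm on $\R^k$; in the applications it is the supremum norm. We write $r(B)$ for the radius of $B$, and $cB$ for the concentric ball of radius $c\,r(B)$.

\subsection{Hausdorff measures}\label{HM}
A \emph{dimension function} is a continuous non-decreasing function $f:(0,\infty)\to(0,\infty)$ that tends to $0$ at $0$. The \emph{$f$-volume} of a collection of balls is $\sum f(r(B))$. The measure $\cH^f(E)$ is the limit, as $\rho\to0$, of the infimum of the $f$-volumes of countable covers of $E$ by balls of radius at most $\rho$. We write $\cH^s$ when $f(r)=r^s$.

Two standard facts will be used. First, if $Z_j$ is covered by balls of $f$-volume $V_j$ and $\sum V_j<\infty$, then $\cH^f(\limsup Z_j)=0$. Second, if a Borel measure $\mu$ satisfies $\mu(A)\le Cf(r(A))$ for all small balls $A$, then $\cH^f(E)\ge\mu(E)/C$ for Borel sets $E$. The latter is the Mass Distribution Principle.

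\subsection{The function $\Phi^*$}\label{star}
Let $\Phi:[0,\infty)\to[0,\infty)$ be non-decreasing and unbounded, with $\Phi(t)\le t^\gamma$ for $t\ge t_0$, where $0<\gamma<1<t_0$. Define $\Phi^*(t)$ to be the least $n\ge0$ for which the $n$-th iterate of $\Phi$ at $t$ is at most $t_0$. The function $\Phi^*$ is non-decreasing and unbounded, and
\[
\Phi^*(t)=\Phi^*(\Phi(t))+1\qquad(t>t_0).
\]
A different choice of $t_0$ changes it by $O(1)$.

If $\Phi$ is regular, then $\Phi(t^{D^j})\le\Phi(t)^{(D/2)^j}$ for all $j$ and all large $t$. Hence $\Phi(t)=t^{o(1)}$, and for every $K>0$ there is $E\ge1$ such that
\begin{equation}\label{reg}
\Phi(t^E)\le\Phi(t)^{E/K}\qquad\text{for all large }t .
\end{equation}

\begin{lemma}\label{iter}
Let $A\ge1$ and $a>0$, and let $u_n$ be a non-decreasing sequence tending to infinity.
\begin{enumerate}
\item[(i)] $\Phi^*(t^A)\le\Phi^*(t)+O(1)$.
\item[(ii)] Suppose that $\Phi(u_{n+1})\le u_n^A$ for all large $n$. Then $\Phi^*(u_n)\ll n$. If $\Phi$ is regular, then $\Phi^*(u_n)\le n+O(1)$.
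\item[(iii)] Suppose that $\Phi(u_{n+1})\ge u_n^a$ for all large $n$. If $a>\gamma$, then $n\ll\Phi^*(u_n)$. If $\Phi$ is regular, then $n\le\Phi^*(u_n)+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\gamma^jA\le1$, at most $j$ iterations bring $t^A$ down to $\max(t,t_0)$ or below. This proves (i).

In (ii) we have $\Phi^*(u_{n+1})\le1+\Phi^*(u_n^A)\le\Phi^*(u_n)+O(1)$. If $\Phi$ is regular, use \eqref{reg} with $K=A$ and put $v_n=u_n^E$. Then $\Phi(v_{n+1})\le v_n$, so $\Phi^*(v_{n+1})\le\Phi^*(v_n)+1$ for large $n$.

In (iii) we have $u_{n+1}\ge u_n^{a/\gamma}$. If $a>\gamma$, choose $j$ with $a(a/\gamma)^j\ge1$. Then $\Phi(u_{n+j+1})\ge u_n$, so $\Phi^*(u_{n+j+1})\ge\Phi^*(u_n)+1$. If $\Phi$ is regular, use \eqref{reg} with $K=1/a$ and put $v_n=u_n^{1/E}$. Then $\Phi(v_{n+1})\ge v_n$, so $\Phi^*(v_{n+1})\ge\Phi^*(v_n)+1$ for large $n$.
\end{proof}

\section{A quantitative mass transference principle}\label{secQ}

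Let $\delta_n$ and $\ve_n$ be positive numbers with
\[
\delta_{n+1}\le\delta_n/2\qquad\text{and}\qquad\sum\ve_n<\infty .
\]
For each $n$ let $\cB_n$ be a finite collection of balls with radii in $[\delta_{n+1},\delta_n]$. To a ball $B\in\cB_n$ of radius $r$ we attach the concentric ball $\widehat B$ of radius
\begin{equation}\label{hat}
\rho(B):=\min\Big\{\Big(\frac{f(r)}{w(\delta_n)}\Big)^{1/k},\ \ve_n\delta_n\Big\}.
\end{equation}
Put $U_n:=\bigcup_{B\in\cB_n}B$ and $\widehat U_n:=\bigcup_{B\in\cB_n}\widehat B$. Recall that $\liminf U_n$ consists of the points that lie in $U_n$ for all large $n$.

\begin{theorem}[Quantitative Mass Transference Principle]\label{QMTP}
Let $\Omega\subset\R^k$ be open, and suppose that
\begin{equation}\label{hyp}
\sum_{n}w(\delta_n)\;m\big(\Omega\setminus\widehat U_n\big)<\infty .
\end{equation}
Then $\liminf U_n$ has full $\cH^f$ measure in $\Omega$.
\end{theorem}

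\begin{remark}
If $f(r)\le\ve_n^kf(\delta_n)$, the second term in \eqref{hat} plays no role and $\widehat B=w(\delta_n)^{-1/k}B^f$. Thus the Lebesgue input is the rate at which constant multiples of the balls $B^f$ cover $\Omega$. Such multiples also appear in the proof of the original principle given by Hussain and Simmons \cite{HS}.
\end{remark}

\begin{remark}
In the excluded case $f(r)=r^k$ we would have $w\equiv1$, and \eqref{hyp} would be the hypothesis of the Borel--Cantelli lemma. No disjointness or independence is assumed.
\end{remark}

The theorem is proved in Section~\ref{proofQ}. We first draw three consequences. Two of them use Lemma~\ref{cassels}, which is proved in Section~\ref{secT}. In the rest of this section $\Omega$ is bounded and open, and $B_i$ is a sequence of balls with radii $r_i\to0$.

\subsection{The original principle}
Suppose that almost every point of $\Omega$ lies in infinitely many $B_i^f$. Take $\ve_n=n^{-2}$ and $\delta_1=1$. Given $\delta_n$, consider those balls $B_i$ that have not been used yet and satisfy $r_i\le\delta_n$ and $f(r_i)\le\min\{1,\ve_n^kf(\delta_n)\}$. These are all but finitely many of the $B_i$. By Lemma~\ref{cassels}, the corresponding balls $w(\delta_n)^{-1/k}B_i^f$ cover almost all of $\Omega$.

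Choose a finite subcollection $\cB_n$ for which the uncovered measure is at most $2^{-n}/w(\delta_n)$, and choose $\delta_{n+1}\le\delta_n/2$ smaller than all its radii. Then \eqref{hyp} holds and $\liminf U_n\subset\limsup B_i$. So Theorem~\ref{QMTP} implies the Mass Transference Principle.

\subsection{From coverings to counts}
Let $\Phi$ be as in \S\ref{star}, and put $N(x,t):=\#\{i:\ w(r_i)\le t,\ x\in B_i\}$.

\begin{proposition}\label{blocks}
Suppose there is $A\ge2$ such that, whenever $t$ is large and $\Phi(t')\ge t^A$,
\begin{equation}\label{cov}
m\Big(\Omega\setminus\bigcup_{t<w(r_i)\le t'}t^{-2/k}B_i^f\Big)\le t^{-2}.
\end{equation}
Then there are an increasing sequence $t_n\to\infty$ with $\Phi(t_{n+1}^{1/2})\le t_n^A$, and a set of full $\cH^f$ measure in $\Omega$ each of whose points lies, for all large $n$, in a ball $B_i$ with $t_n<w(r_i)\le t_{n+1}$. On this set $N(x,t)\gg\Phi^*(t)$. If $\Phi$ is regular, then $N(x,t)\ge\Phi^*(t)-O(1)$ on it.
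\end{proposition}

\begin{proof}
Take $t_1>2^k$ large, and let $t_{n+1}$ be the $3/2$-th power of $\inf\{t:\Phi(t)\ge t_n^A\}$. Then
\[
\Phi(t_{n+1}^{1/2})<t_n^A\le\Phi(t_{n+1})\le t_{n+1}.
\]
Let $\delta_n$ be the least $r$ with $w(r)=t_n$. Since $w(\delta_n/2)\le2^kt_n<t_{n+1}$, we have $\delta_{n+1}\le\delta_n/2$. Put $\ve_n=t_n^{-1/k}$, and let $\cB_n$ consist of the $B_i$ with $t_n<w(r_i)\le t_{n+1}$. For $B\in\cB_n$ we have $t_n^{-2/k}B^f\subset\widehat B$. By \eqref{cov}, the series \eqref{hyp} is at most $\sum t_n^{-1}<\infty$, and Theorem~\ref{QMTP} gives the required set.

For $x$ in this set and $t_n\le t<t_{n+1}$ we have $N(x,t)\ge n-O(1)$. Now apply Lemma~\ref{iter}(ii) to $u_n=t_n^{1/2}$, and then Lemma~\ref{iter}(i), to bound $\Phi^*(t)\le\Phi^*(t_{n+1})$.
\end{proof}

\subsection{The counting form}
A ball has \emph{size} $j$ if its radius lies in $(2^{-j-1},2^{-j}]$. Let $R(x,t)$ be the number of different sizes among the balls $B_i^f$ that contain $x$ and have $w(r_i)\le t$. We count sizes so that near repetitions of one ball are not counted many times.

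\begin{theorem}\label{count}
Let $\Phi$ be as in \S\ref{star}, and suppose that for some $c\in(0,1]$ and all large $t$
\begin{equation}\label{var}
\int_\Omega\big(R(x,t)-\Phi(t)\big)^2\,dx\ll\Phi(t)^{2-c}.
\end{equation}
Then $N(x,t)\gg\Phi^*(t)$ on a set of full $\cH^f$ measure in $\Omega$. If $\Phi$ is regular, then $N(x,t)\ge\Phi^*(t)-O(1)$ on such a set.
\end{theorem}

\begin{proof}
Let $\Phi(t')\ge t^A$. By Chebyshev's inequality, $R(x,t')\ge t^A/2$ and $R(x,t)\le t^A/4$ outside a set of measure $O(t^{-Ac}+t^{2-2A})$. Every other $x\in\Omega$ lies in balls $B_i^f$ with $t<w(r_i)\le t'$ of at least $t^A/4$ different sizes. By Lemma~\ref{cassels}, the measure of such $x$ that are not covered in \eqref{cov} is $O(t^{2-A}\log t)$. So \eqref{cov} holds if $A$ is large, and Proposition~\ref{blocks} applies.
\end{proof}

\section{The transport lemma}\label{secT}

The proof in \cite{BV} selects disjoint balls by a covering lemma and builds a Cantor set. We instead move Lebesgue measure from the large balls into the small ones by an injective map, which loses no constant factor. The cells below are the classical additively weighted Voronoi cells. It is well known that they are star-shaped, and Voronoi decompositions are a standard tool for volume inequalities of Kneser--Poulsen type such as \eqref{dil}.

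\begin{lemma}[The transport lemma]\label{transport}
Let $V$ be the union of finitely many balls $B(x_i,\rho_i)$, and let $0<s_i\le\rho_i$. There is a partition of $V$ into Borel sets $V_i\subset B(x_i,\rho_i)$ such that the map
\[
\tau(x):=x_i+\frac{s_i}{\rho_i}(x-x_i)\qquad(x\in V_i)
\]
sends each $V_i$ into $V_i\cap B(x_i,s_i)$.
\end{lemma}

\begin{proof}
Put $g_i(x)=|x-x_i|-\rho_i$. Assign $x\in V$ to $V_i$, where $i$ is the least index that minimises $g_i(x)$. The minimum is negative, so $V_i\subset B(x_i,\rho_i)$. Let $x\in V_i$ and let $y$ lie on the segment from $x_i$ to $x$. Then $g_i(y)=g_i(x)-|x-y|$, while $g_j(y)\ge g_j(x)-|x-y|$ for every $j$. Hence $g_j(y)-g_i(y)\ge g_j(x)-g_i(x)$ for every $j$, and so $y\in V_i$.
\end{proof}

The sets $\tau(V_i)$ are therefore disjoint, and for every Borel set $E$
\begin{equation}\label{jac}
m\big(V_i\cap\tau^{-1}E\big)=(\rho_i/s_i)^k\,m\big(E\cap\tau(V_i)\big).
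\end{equation}
In particular, for $0<c\le1$ and any finite collection of balls, hence also any countable one,
\begin{equation}\label{dil}
m\Big(\bigcup B\Big)\le c^{-k}\,m\Big(\bigcup cB\Big).
\end{equation}
This gives a quantitative form of a lemma of Cassels \cite{Ca}.

\begin{lemma}\label{cassels}
Let $\Omega$ be bounded and open, and let $\cC$ be a countable collection of balls of radius at most $1$. Let $R(x)$ be the number of different sizes among the balls of $\cC$ that contain $x$. For $0<c\le1/2$ put $G=\Omega\setminus\bigcup_{B\in\cC}cB$. Then
\[
\int_GR(x)\,dx\ll c^{-k}\log(1/c),
\]
where the implied constant depends only on $\Omega$ and the norm. In particular, $m(G)=0$ if $R=\infty$ almost everywhere in $\Omega$.
\end{lemma}

\begin{proof}
Let $\cC_j$ consist of the balls of size $j$ that meet $G$, and put $W_j=\bigcup_{B\in\cC_j}\frac c2B$. Every $y\in W_j$ satisfies $c\,2^{-j-2}\le\operatorname{dist}(y,G)\le2^{1-j}$. So a point lies in $O(\log(1/c))$ of the sets $W_j$, and all these sets lie within distance $2$ of $\Omega$. By \eqref{dil},
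\[
\int_GR(x)\,dx\le\sum_jm\Big(\bigcup_{B\in\cC_j}B\Big)\le(2/c)^k\sum_jm(W_j)\ll c^{-k}\log(1/c).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{QMTP} (Quantitative Mass Transference Principle)}\label{proofQ}

Fix a ball $B_0\subset\Omega$. Write $t_n=w(\delta_n)$ and
\[
\eta_n:=\frac1{\delta_{n+1}}\sum_{j>n}\ve_j\delta_j\le\sum_{j>n}2^{\,n+1-j}\ve_j .
\]
Then $\sum\eta_n<\infty$. Let $n_0$ be so large that $\eta_n<1$ for $n\ge n_0$ and
\begin{equation}\label{n0}
\prod_{n\ge n_0}(1-\eta_n)^{-k}\le2,\qquad\sum_{n\ge n_0}\ve_n\delta_n\le\tfrac12r(B_0).
\end{equation}
We construct a measure $\mu$ carried by $B_0\cap\bigcap_{n\ge n_0}U_n$ whose total mass tends to infinity with $n_0$, and which satisfies $\mu(A)\ll f(r(A))$ for small balls $A$. Implied constants in this section depend only on $k$ and the norm.

\subsection{One step of the transport}
For $n\ge n_0$, apply Lemma~\ref{transport} to the balls $\widehat B$ with $B\in\cB_n$, taking
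\[
s(B):=\min\{\rho(B),\,(1-\eta_n)\,r(B)\}.
\]
We obtain cells $V_B$ and a map
\[
\tau_n:\widehat U_n\to\bigcup_{B\in\cB_n}(1-\eta_n)B,
\qquad|\tau_n(x)-x|\le\rho(B)\le\ve_n\delta_n\quad(x\in V_B).
\]
We have $t_n\le w(r(B))$ and $t_n\rho(B)^k\le f(r(B))$. Whichever value $s(B)$ takes, it follows that
\begin{equation}\label{dens}
t_n\big(\rho(B)/s(B)\big)^k\le(1-\eta_n)^{-k}\,w(r(B)).
\end{equation}
Since $w(r(B))\le t_{n+1}$ and the sets $\tau_n(V_B)$ are disjoint, \eqref{jac} gives
\begin{equation}\label{step1}
t_n\,m(\tau_n^{-1}E)\le(1-\eta_n)^{-k}\,t_{n+1}\,m(E)
\end{equation}
for every Borel set $E$.

We also claim that for every ball $A$ of radius $u\le\delta_n$,
\begin{equation}\label{step2}
t_n\,m\big(\tau_n^{-1}(2A)\big)\ll f(u).
\end{equation}
By \eqref{jac} and \eqref{dens}, the cells $V_B$ with $r(B)\ge u$ contribute at most $2w(u)\,m(2A)\ll f(u)$. For the other cells put $\rho^*=(f(u)/t_n)^{1/k}$. If $r(B)<u$, then $\rho(B)\le\rho^*$. Also $u\le\rho^*$, because $w(u)\ge t_n$. So every point of such a cell that is mapped into $2A$ lies within $3\rho^*$ of the centre of $A$. These cells therefore contribute $O(t_n(\rho^*)^k)=O(f(u))$, which proves \eqref{step2}.

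\subsection{The measure $\mu$}
Let $X_{n_0}=\frac12B_0$ and let $\sigma_{n_0}$ be the identity on it. For $n\ge n_0$ put
\[
X_{n+1}:=\{x\in X_n:\ \sigma_n(x)\in\widehat U_n\},\qquad\sigma_{n+1}:=\tau_n\circ\sigma_n\ \text{ on }X_{n+1}.
\]
By \eqref{n0}, each $\sigma_n$ takes values in $B_0$. By \eqref{step1} and \eqref{n0},
\begin{equation}\label{comp}
t_{n_0}\,m(\sigma_n^{-1}E)\le2t_n\,m(E)
\end{equation}
for every Borel set $E$. Taking $E=\Omega\setminus\widehat U_n$ bounds the measure of $X_n\setminus X_{n+1}$. So $X:=\bigcap X_n$ satisfies
\begin{equation}\label{mass}
t_{n_0}\,m(X)\ge t_{n_0}\,m(\tfrac12B_0)-2\sum_{n\ge n_0}t_n\,m(\Omega\setminus\widehat U_n).
\end{equation}

On $X$ the maps $\sigma_n$ converge to a Borel map $\sigma:X\to B_0$, and
\begin{equation}\label{disp}
|\sigma(x)-\sigma_{n+1}(x)|\le\eta_n\delta_{n+1}.
\end{equation}
The point $\sigma_{n+1}(x)$ lies in $(1-\eta_n)B$ for some $B\in\cB_n$, and $r(B)\ge\delta_{n+1}$. Hence $\sigma(x)\in B$. Therefore
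\[
\mu(E):=t_{n_0}\,m(\sigma^{-1}E)
\]
defines a measure carried by $B_0\cap\bigcap_{n\ge n_0}U_n$, of total mass $t_{n_0}m(X)$.

\subsection{The measure of an arbitrary ball}
Let $A$ be a ball of radius $u\le\delta_{n_0}$, and choose $n$ with $\delta_{n+1}<u\le\delta_n$. If $\sigma(x)\in A$, then $\tau_n(\sigma_n(x))\in2A$ by \eqref{disp}. So by \eqref{comp} and \eqref{step2},
\[
\mu(A)\le2t_n\,m\big(\tau_n^{-1}(2A)\big)\ll f(u).
\]
The Mass Distribution Principle now gives $\cH^f(B_0\cap\liminf U_n)\gg t_{n_0}m(X)$. By \eqref{mass}, \eqref{hyp} and \eqref{w}, the right side tends to infinity with $n_0$. This proves Theorem~\ref{QMTP}.\qed

\section{Proof of Theorem \ref{DS}}

\subsection{Two Lebesgue estimates}
Let $\theta_q\ge0$ be radii, all but finitely many of them zero. Put
\[
\chi_q(x):=\#\{p\in\Z:\ (p,q)=1,\ |x-p/q|<\theta_q\},\qquad\lambda_q:=2\phi(q)\theta_q,\qquad\Psi:=\sum_q\lambda_q^k,
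\]
and $\lambda(S):=\sum_{q\in S}\lambda_q$. Thus $\chi_q$ has period $1$ and mean $\lambda_q$. For a pair $q,q'$, let $L$ be the least common multiple, let $\Delta=qq'/(q,q')^2$, and let $\theta^+$ and $\theta^-$ be the larger and the smaller of $\theta_q$ and $\theta_{q'}$. Implied constants in this subsection depend only on $k$.

We use two results that grew out of \cite{KM}. The first is \cite[Theorem 2]{KMY} with $\ve=1/2$.

\begin{thkmy}
If $q\theta_q\le1/2$ for all $q\in S$, then
\[
\int_0^1\Big(\sum_{q\in S}(\chi_q(x)-\lambda_q)\Big)^2dx\ll\lambda(S)+\lambda(S)^{3/2}.
\]
\end{thkmy}

The second is \cite[Theorem 1.7]{HVW} with $\ve=2/5$, $C=1$, $t=y$ and $f=g=\phi$, applied to the restrictions of $q\mapsto q\theta_q/y$ to $S$ and $S'$. The factor $y^{1/5}e^{-9y/10}$ which results is $O(1/y)$.

\begin{thhvw}
For $y\ge1$ let $\cE_y$ be the set of pairs $(q,q')$ with $L\theta^+\le y$ and $\sum_{p\mid\Delta,\,p\ge y}1/p\ge1$, the sum being over primes. For any sets $S,S'\subset\N$,
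\[
\sum_{(q,q')\in\cE_y\cap(S\times S')}\lambda_q\lambda_{q'}\ll y^{-1}\big(\lambda(S)\lambda(S')\big)^{9/10}.
\]
\end{thhvw}

Let $P(d)=P_{q,q'}(d)$ be the number of pairs of reduced fractions $a/q$, $a'/q'$ with $0<|a/q-a'/q'|\le d$, counted modulo simultaneous integer translation. Put $\Pi(y):=\prod_{p\mid\Delta,\,p>y}(1+1/p)$. The next lemma follows the computation of Pollington and Vaughan \cite{PV}, to whom \eqref{P2} is due. We include the proof because we need it for all $d$.

\begin{lemma}
We have $P(d)=0$ if $dL<1$. For all $d>0$,
\begin{align}
P(d)&=2\phi(q)\phi(q')\Big(d+O\big(\Delta^{1/8}(d/L)^{1/2}\big)\Big),\label{P1}\\
P(d)&\ll\phi(q)\phi(q')\,d\;\Pi(dL).\label{P2}
\end{align}
\end{lemma}

\begin{proof}
The differences are of the form $j/L$. By the Chinese remainder theorem, the value $j/L$ occurs $\phi(q)\phi(q')h(j)/L$ times, where
\[
h(j)=\prod_{p\mid L}\big(\alpha_p+\beta_p\mathbf 1_{p\mid j}\big),\qquad
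(\alpha_p,\beta_p)=\begin{cases}\big(\frac p{p-1},-\frac p{p-1}\big)&\text{if }p\mid\Delta,\\[1ex]\big(\frac{p(p-2)}{(p-1)^2},\frac p{(p-1)^2}\big)&\text{if }p\nmid\Delta.\end{cases}
\]
So $P(d)=2\phi(q)\phi(q')L^{-1}\sum_{1\le j\le y}h(j)$ with $y=dL$. Expand the product and use $\alpha_p+\beta_p/p=1$ and $|\lfloor z\rfloor-z|\le z^{1/2}$. This gives
\[
\Big|\sum_{1\le j\le y}h(j)-y\Big|\le y^{1/2}\prod_{p\mid L}\big(\alpha_p+|\beta_p|p^{-1/2}\big)\ll y^{1/2}\prod_{p\mid\Delta}4\ll y^{1/2}\Delta^{1/8},
\]
which is \eqref{P1}.

Next, $h(j)\le g(j)\,\Delta/\phi(\Delta)$, where $g$ is multiplicative with $g(p^e)=0$ for $p\mid\Delta$ and $g(p^e)=p/(p-1)$ otherwise. A non-negative multiplicative function bounded by the divisor function satisfies $\sum_{j\le y}g(j)\ll y\exp\big(\sum_{p\le y}(g(p)-1)/p\big)$ for $y\ge1$, by \cite[Theorem 14.2]{Ko}. This gives \eqref{P2}.
\end{proof}

\begin{lemma}\label{cover}
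There is $c=c(k)>0$ such that the set of $x\in\I^k$ with $\prod_{i=1}^k\chi_q(x_i)=0$ for every $q$ has measure $O(\Psi^{-c})$.
\end{lemma}

\begin{proof}
We may assume that $\Psi$ is large. After discarding at most half of $\Psi$, we may also assume that we are in one of the following two cases.

\emph{Case 1: $q\theta_q\le1/2$ for all $q$.} Here $\chi_q\in\{0,1\}$ and $\lambda_q\le1$. Let $\omega_q\in[0,1]$ be weights with $M:=\sum\omega_q\lambda_q\ge1$. Form a random set $S$ by including each $q$ independently with probability $\omega_q$. Then $\mathbb E\,\lambda(S)^2\le M^2+M$. By Jensen's inequality and Theorem KMY,
\begin{equation}\label{weighted}
\int_0^1\Big(\sum_q\omega_q\chi_q(x)-M\Big)^2dx\ll\mathbb E\big(\lambda(S)+\lambda(S)^{3/2}\big)\ll M^{3/2}.
\end{equation}
We apply this one coordinate at a time; compare the fibering arguments of \cite{BHV}. Put $T_j=\sum_q\lambda_q^{k-j}\prod_{i\le j}\chi_q(x_i)$, so that $T_0=\Psi$. Fix $x_1,\dots,x_{j-1}$ with $T_{j-1}\ge2^{1-j}\Psi$. Use \eqref{weighted} with $\omega_q=\lambda_q^{k-j}\prod_{i<j}\chi_q(x_i)$, for which $M=T_{j-1}$. It shows that $T_j\ge T_{j-1}/2$ outside a set of $x_j$ of measure $O(\Psi^{-1/2})$. Hence $T_k>0$ outside a set of measure $O(\Psi^{-1/2})$.

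\emph{Case 2: $q\theta_q>1/2$ whenever $\theta_q\ne0$.} Summing the lengths of the intersections of pairs of intervals and using \eqref{P1}, we find that
\begin{align*}
\int_0^1\chi_q\chi_{q'}\,dx&=\mathbf 1_{q=q'}\lambda_q+\int_{\theta^+-\theta^-}^{\theta^++\theta^-}P(z)\,dz\\
&=\mathbf 1_{q=q'}\lambda_q+\lambda_q\lambda_{q'}\Big(1+O\big(\Delta^{1/8}(L\theta^+)^{-1/2}\big)\Big).
\end{align*}
For $q\ne q'$ we have $L\theta^+\ge L/(2\min(q,q'))\ge\Delta^{1/2}/2$, so the relative error is $O(\Delta^{-1/8})$. For $q=q'$ we have $L\theta^+\ge\lambda_q/2$, so $\chi_q$ has variance $O(\lambda_q+\lambda_q^{3/2})$.

If $\lambda_q^k\ge\Psi^{1/2}$ for some $q$, Chebyshev's inequality for that $\chi_q$ in each coordinate gives the bound $O(\Psi^{-1/(4k)})$. Otherwise consider $\sum_q\prod_i\chi_q(x_i)$, which has mean $\Psi$. For a given $q$ there are at most $H^2$ values of $q'$ with $\Delta\le H$. So the variance is
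\[
\ll\sum_q(\lambda_q^k+\lambda_q^{2k})+\sum_{q\ne q'}\lambda_q^k\lambda_{q'}^k\Delta^{-1/8}\ll\Psi^{3/2}+H^2\Psi^{3/2}+H^{-1/8}\Psi^2 .
\]
With $H=\Psi^{1/8}$ this is $O(\Psi^{2-1/64})$, and Chebyshev's inequality completes the proof.
\end{proof}

\begin{lemma}\label{pairs}
If $0<\Psi\le1/2$, then $\displaystyle\sum_{q\ne q'}\big(P_{q,q'}(2\theta^+)\,\theta^-\big)^k\ll\Psi^2\big(\log(1/\Psi)\big)^k$.
\end{lemma}

\begin{proof}
By \eqref{P2}, we have $P(2\theta^+)\theta^-\ll\lambda_q\lambda_{q'}\Pi(2L\theta^+)$, and the left side vanishes unless $2L\theta^+\ge1$. By Mertens' theorem, $\Pi(y)\ll\log(1/\Psi)\,\Pi(\Psi^{-1/k}y)$ for $y\ge1$. On multiplying all the radii by $\Psi^{-1/k}$, it therefore suffices to prove that
\begin{equation}\label{norm}
\sum_{q,q'}\big(\lambda_q\lambda_{q'}\,\Pi(L\theta^+)\big)^k\ll1\qquad\text{when }\Psi=1 .
\end{equation}

In this case $\lambda_q\le1$. For $0<v<1$ let $S_v$ be the set of $q$ with $\lambda_q>0$ and $\lambda_q^{k-1}>v$. Then $\int_0^1\lambda(S_v)\,dv=1$, and so $\int_0^1\lambda(S_v)^{9/10}dv\le1$. Apply Theorem HVW to $S_v\times S_{v'}$ and integrate over $v$ and $v'$. This gives
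\[
\sum_{(q,q')\in\cE_y}\lambda_q^k\lambda_{q'}^k\ll1/y .
\]
Let $y$ run over $1,2,4,\dots$. If a pair lies in no $\cE_y$, then $\Pi(L\theta^+)\ll1$, as one sees by taking the least $y\ge L\theta^+$. Otherwise let $y$ be the largest value for which it lies in $\cE_y$. Then it is not in $\cE_{2y}$, and $\Pi(L\theta^+)\ll\log4y$ by Mertens' theorem. So the sum in \eqref{norm} is $\ll1+\sum_y(\log4y)^k/y\ll1$.
\end{proof}

\subsection{The lower bounds}\label{lower}
Here we only need $\gamma<1$. Since $\Phi$ is finite, $r_q\to0$. Let $\Omega=(0,1)^k$, and let the $B_i$ be the balls defined by \eqref{sol} with centres in $[-1,2]^k$.

Let $t$ be large and $\Phi(t')\ge t^A$. Put $\theta_q=(f(r_q)/t^2)^{1/k}$ if $t<w_q\le t'$, and $\theta_q=0$ otherwise. Then
\[
\Psi=2^k\,t^{-2}\big(\Phi(t')-\Phi(t)\big)\ge t^{A-3}.
\]
By Lemma~\ref{cover}, \eqref{cov} holds once $c(A-3)>2$. Balls of different heights have different denominators, so Proposition~\ref{blocks} gives the lower bounds in (i) and (ii) on a set of full $\cH^f$ measure. It remains to prove the upper bounds, which hold on this set as well after a null set is removed.

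\subsection{The upper bounds}\label{upper}
Fix $a$ with $\gamma<a<1/2$. For $W=2^j$ consider the finite set
\[
\cQ_W:=\{q:\ w_q\ge W,\ \Phi(w_q)\le(2W)^a\}.
\]
It satisfies $\sum_{q\in\cQ_W}\phi(q)^kf(r_q)\le(2W)^a$. Put $\theta_q=(f(r_q)/W)^{1/k}$ for $q\in\cQ_W$, and $\theta_q=0$ otherwise. Then $r_q\le\theta_q$ on $\cQ_W$, and $\Psi\ll W^{a-1}$.

Let $Z_W$ be the set of $x\in\I^k$ with two different solutions $q,q'\in\cQ_W$, labelled so that $r_{q'}\le r_q$. Such a point lies in a ball of radius $r_{q'}$ whose centre has denominator $q'$ and is within $2\theta_q$ of a centre with denominator $q$. The two centres differ in every coordinate, since the fractions are reduced. So there are $O(P_{q,q'}(2\theta_q)^k)$ such balls, and each has $f$-volume $W\theta_{q'}^k$. By Lemma~\ref{pairs}, for large $W$ the set $Z_W$ is covered by balls of $f$-volume
\[
\ll W^{2a-1}(\log W)^k .
\]
This is summable over $W=2^j$. Hence $\cH^f$-almost every $x$ lies in only finitely many $Z_W$.

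Take such a point $x$. We may assume that it has infinitely many solutions, with heights $u_1\le u_2\le\cdots$. If $\Phi(u_{n+1})\le u_n^a$ and $W\le u_n<2W$, then $x\in Z_W$. Therefore
\begin{equation}\label{gap}
\Phi(u_{n+1})>u_n^a\qquad\text{for all large }n .
\end{equation}
If $N(x,t)=n$, then $u_n\le t$. So Lemma~\ref{iter}(iii) gives the upper bounds in (i) and (ii).

Finally let $k=1$, let $\psi$ be non-increasing, and let $\gamma<a<1$. Fix a reduced fraction $p/q$ with $q\in\cQ_W$. We count the reduced fractions $p'/q'$ within $2r_q$ of it such that $q'>q$ and $2^v\le q'<2^{v+1}$. The integer $p'q-pq'$ is non-zero and is $O(r_q\,q\,2^v)$. Each of its values determines $q'$ modulo $q$, and so allows $O(2^v/q)$ fractions. Thus there are $O(r_q4^v)$ such fractions.

Let $q^*=\max\cQ_W$. The intervals with denominators $q'>q$ in $\cQ_W$ that meet $B(p/q,r_q)$ therefore have $f$-volume
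\[
\ll r_q\sum_{2^v\le q^*}4^vf(r_{2^v})\ll r_q\sum_{q'\le q^*}\phi(q')f(r_{q'})\ll r_qW^a\le f(r_q)\,W^{a-1}.
\]
By induction, for fixed $l$ the points with $l$ solutions in $\cQ_W$ are covered by intervals of $f$-volume $O(W^{1-l(1-a)})$. This is summable if $l>1/(1-a)$. As before, $\cH^f$-almost every $x$ satisfies $\Phi(u_{n+l})>u_n^a$ for all large $n$. Lemma~\ref{iter}(iii), applied to the sequence $u_{ln}$, completes the proof of Theorem~\ref{DS}.\qed

\subsection{Proof of Corollary \ref{cors}}
Replace $\psi(q)$ by $0$ whenever $r_q^s<q^{-k-2}$. The discarded terms have a convergent sum. So this changes the partial sums by $O(1)$, and it changes the number of solutions by $O(1)$ outside an $\cH^s$-null set.

For the remaining large $q$ we have $r_q\le1/q$, because $\phi(q)^kr_q^s\ll F(q)=q^{o(1)}$ and $s<k$. Hence $q^{1/C}\le w_q\le q^C$ for some constant $C$, and
\[
F(t^{1/C})\ll\Phi(t)\ll F(t^C).
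\]
In particular $\Phi(t)=t^{o(1)}$, so \S\ref{lower} and \S\ref{upper} apply.

By \eqref{gap}, Lemma~\ref{iter}(iii) applies to $F$ and the sequence $u_n^C$. Since $\Phi(t_{n+1}^{1/2})\le t_n^A$, Lemma~\ref{iter}(ii) applies to $F$ and the sequence $t_n^{1/(2C)}$. With Lemma~\ref{iter}(i), we obtain $N(x,t)\le F^*(t)+O(1)$ almost everywhere, and equality up to $O(1)$ on a set of full measure. Up to $O(1)$, the number of solutions $q\le Q$ lies between $N(x,Q^{1/C})$ and $N(x,Q^C)$. One more use of Lemma~\ref{iter}(i) finishes the proof.\qed

\section{Final comments}\label{final}

\subsection{Theorem \ref{QMTP} is best possible}
Use the supremum norm and let $\Omega=(0,1)^k$. Let $\delta_n$ be any sequence for which the numbers $\ve_n:=(f(\delta_{n+1})/f(\delta_n))^{1/k}$ are summable and at most $1/2$. By \eqref{w} we have $\delta_{n+1}\le\ve_n\delta_n$, so the standing assumptions of Section~\ref{secQ} hold.

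\begin{theorem}\label{opt}
{\rm(i)} If $e_n\ge0$ and $\sum w(\delta_n)e_n=\infty$, there are collections $\cB_n$ with $m(\Omega\setminus\widehat U_n)\le e_n$ for all $n$ and $\liminf U_n=\emptyset$.

{\rm(ii)} If $\kappa>1$, there are collections $\cB_n$ such that for each $n$ the balls $\kappa\widehat B$ cover almost all of $\Omega$, but $\cH^f(\liminf U_n)=0$.
\end{theorem}

\begin{proof}
Let $\kappa\ge1$ and put $\rho_n=\ve_n\delta_n$. Let $\cG_n$ consist of the balls of radius $\delta_{n+1}$ centred at those points of $2\kappa\rho_n\Z^k$ that are within $\kappa\rho_n$ of $\Omega$. For these balls $\rho(B)=\rho_n$, and the balls $\kappa\widehat B$ cover almost all of $\Omega$. A ball of $\cG_{n-1}$ meets at most $\big(1+(\delta_n+\delta_{n+1})/(\kappa\rho_n)\big)^k$ balls of $\cG_n$. Their $f$-volume is at most
\begin{equation}\label{growth}
\kappa^{-k}(1+2\kappa\ve_n)^kf(\delta_n).
\end{equation}
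If $\kappa>1$, take $\cB_n=\cG_n$. By \eqref{growth}, each set $\bigcap_{n\ge n_0}U_n$ has covers of arbitrarily small $f$-volume. This proves (ii).

For (i) take $\kappa=1$. Start at a level $n_0$, put $\cB_{n_0}=\cG_{n_0}$, and call all its balls \emph{alive}. For $n>n_0$, the \emph{candidates} are the balls of $\cG_n$ that meet an alive ball of level $n-1$. Delete
\[
\big\lfloor2^{-k}w(\delta_n)e_n/f(\delta_{n+1})\big\rfloor
\]
candidates, or all of them if there are fewer. The remaining candidates are alive, and $\cB_n$ is what is left of $\cG_n$. Each deletion uncovers measure at most $(2\rho_n)^k=2^kf(\delta_{n+1})/w(\delta_n)$, so $m(\Omega\setminus\widehat U_n)\le e_n$.

Let $V_n$ be the $f$-volume of the alive balls of level $n$. As long as $V_n>0$, \eqref{growth} gives
\[
V_n\le(1+2\ve_n)^kV_{n-1}-2^{-k}w(\delta_n)e_n+f(\delta_{n+1}).
\]
Both $\prod(1+2\ve_n)$ and $\sum f(\delta_n)$ converge, while $\sum w(\delta_n)e_n$ diverges. So $V_{n_1}=0$ for some $n_1$, which means that $\bigcap_{n_0\le n\le n_1}U_n=\emptyset$. Start again at level $n_1+1$ and repeat indefinitely.
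\end{proof}

\subsection{Theorem \ref{count} is best possible}
Let $k=1$, $\Omega=(0,1)$ and $f(r)=r^{1/2}$. Let $\cG_j$ consist of the intervals $B(p2^{-j},4^{-j})$ with $p$ odd and $0<p<2^j$. They have $w(r)=2^j$, and the intervals $B^f$ tile $\Omega$. So \eqref{var} holds with $\Phi(t)=\log_2t$ for $t\ge1$.

For $l>j$, the centres in $\cG_l$ are at distance at least $2^{-l}$ from those in $\cG_j$. Hence an interval of $\cG_j$ meets $O(4^{-j}2^l)$ intervals of $\cG_l$, and the points lying in both generations are covered with $f$-volume $O(2^{-j})$. This is summable over $j<l\le2^{j/2}$. So \eqref{gap} holds $\cH^f$-almost everywhere with $a=1/2$, and there $N(x,t)\le\Phi^*(t)+O(1)$. The conclusion of Theorem~\ref{count} therefore cannot be improved.

Nor can \eqref{var} be replaced by an almost everywhere asymptotic formula. Let $T:\N\to\N$ be any increasing function. Delete each $B\in\cG_l$ that meets some $B'\in\cG_j$ with $j<l\le T(j)$. For such a pair we have $2^{-l}<2\cdot4^{-j}$, and so $B^f\subset4B'$. The total length of all the intervals $4B'$ is finite. Hence almost every $x$ lies in only finitely many deleted intervals $B^f$, and we still have
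\[
R(x,t)=\log_2t+O(1)\qquad\text{for almost every }x .
\]
However, a point can now lie in intervals of generations $j<l$ only if $l>T(j)$. By choosing $T$, we can make $N(x,t)$ grow as slowly as we please for \emph{every} $x$.

\subsection{Proof of Theorem \ref{half}}
We define $\psi$ in stages, and it is zero wherever it is not specified. At stage $n$ put $M=n^2$, take a very large integer $Q$, and put $\rho=M/Q^2$. Let $\ell$ be the least prime with $\ell^kf(\rho/\ell)\ge1$, which exists by \eqref{w}. If $Q$ is large, then $\ell>\max(M,2)$, and $\ell^kf(\rho/\ell)\le2^k$ by Bertrand's postulate. Define
\[
r_q:=2\rho/\ell\qquad\text{for }q=\ell(Q+j),\quad1\le j\le M .
\]
These denominators have a common height $t_n\ge(2\rho)^{-k}$. They contribute at most
\[
M(2\ell Q)^k\,4^k\ell^{-k}\ll M^{1+k/2}\,t_n^{1/2}
\]
to $\Phi$. If $Q$ grows fast enough with $n$, the stages use different denominators, the $t_n$ increase, and $\Phi(t)\le t^{1/2}\log t$ for large $t$. Since $\Phi(t_n)<t_n$ for large $n$, we have $\Phi(\Phi(t_n))\le\Phi(t_{n-1})$. Hence $\Phi^*(t_n)\le n+O(1)$.

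Consider the balls of radius $\rho/\ell$ whose centres have coordinates $(b_i+1/Q)/\ell$ with $b_i\in\Z$. If $x$ lies in one of them, then for $q=\ell(Q+j)$
\[
\Big|x_i-\frac{b_i(Q+j)+1}{q}\Big|<\frac\rho\ell+\frac1\ell\Big(\frac1Q-\frac1{Q+j}\Big)\le r_q .
\]
The numerator is coprime to $Q+j$. For each $i$, it is divisible by $\ell$ for at most one $j$. So $N(x,t_n)\ge n^2-k$.

At each stage the corresponding balls $B^f$ have radius at least $1/\ell$, so they cover $\R^k$. By the Mass Transference Principle, the points that lie in these balls for infinitely many $n$ form a set of full $\cH^f$ measure in $\I^k$. In particular $\cH^f(\cS_k(\psi))>0$, so $\Phi$ is unbounded.\qed

\subsection{What is left open}
The formula in Theorem~\ref{DS}(ii) does not extend to $\Phi(t)\asymp t^\gamma$, even as an asymptotic formula and even for arbitrarily small $\gamma$. Take $k=1$, $\psi(q)=q^{-\tau}$ with $\tau$ large, and $f(r)=r^s$ with $s$ small. Then $\Phi(t)\asymp t^\gamma$ with $\gamma$ close to $2/(1+\tau)$, so $\gamma>1/\tau$, and $\Phi^*(t)\sim\log\log t/\log(1/\gamma)$. But any two solutions $q<q'$ satisfy $q'\ge q^\tau/2$. So $N(x,t)\le(1+o(1))\log\log t/\log\tau$ for every $x$, which is smaller by a constant factor.

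We have not decided the endpoint $\gamma=1/2$ of Theorem~\ref{DS}. For $1/2\le\gamma<1$ the lower bound $N(x,t)\gg\Phi^*(t)$ still holds on a set of full measure, by \S\ref{lower}. Apart from the monotonic case in dimension one, we have not determined the largest rate in that range.

\end{document}
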